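\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\allowdisplaybreaks
\def\eps{\varepsilon}
\def\p{\partial}
\def\dt{\partial_t}
\def\bp{\bar\partial}
\def\A{\mathcal A}
\def\cH{\mathcal H}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cG{\mathcal G}
\def\cD{\mathcal D}
\def\cC{\mathcal C}
\def\cL{\mathcal L}
\def\ls{\lesssim}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\def\naba{\nabla_{\A}}
\def\diva{\Div_{\A}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title[MHD contact discontinuities at low Mach number]{Existence of Contact Discontinuities for the Ideal Compressible Magnetohydrodynamics Uniformly in the Mach Number}
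\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that three-dimensional contact discontinuities of the ideal compressible magnetohydrodynamics (MHD) exist on a time interval independent of the Mach number $\eps$. As in the local existence theorem of Wang and Xin, the data lie in $H^m$ with $m\ge4$, may be large, and need not satisfy a Rayleigh--Taylor sign condition. They are prepared to first order only: the pressure gradient is $O(1)$ and the divergence of the velocity is $O(\eps)$. The solutions are uniformly Lipschitz, the interface is uniformly $H^m$, and subsequences converge to contact discontinuities of the incompressible MHD. The result is optimal in two respects. The Lipschitz bound fails if either preparation condition is relaxed by any unbounded factor, and even for prepared data there is no uniform $H^2$ bound. The proof uses Lagrangian labels given by the Alfv\'en travel time, together with a nonlocal modification of the energy for which the density jump dissipates on the interface.
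\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eulerian formulation}
Let $\Omega=\mathbb T^2\times(-1,1)$, with walls $\Sigma_\pm=\{x_3=\pm1\}$. Where it is smooth, an ideal polytropic plasma in $\Omega$ obeys
\begin{equation}\label{euler}
\begin{cases}
(\dt+u\cdot\nabla)p+\gamma p\Div u=0,\qquad (\dt+u\cdot\nabla)(p\varrho^{-\gamma})=0,\\
\varrho(\dt+u\cdot\nabla)u+\nabla(p+\frac12|\mathbf B|^2)=\mathbf B\cdot\nabla\mathbf B,\\
\dt\mathbf B=\curl(u\times\mathbf B),\qquad \Div\mathbf B=0,
\end{cases}
\end{equation}
with $\gamma>1$. A contact discontinuity is a surface $\Sigma(t)$ which moves with the fluid and is crossed by the magnetic field. The pressure $p$, the velocity $u$ and the field $\mathbf B$ agree on its two sides, while the density $\varrho$ need not. We take the walls to be impermeable, perfectly conducting and crossed by the field, which amounts to $u=0$ on $\Sigma_\pm$.

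The sound speed is $(\gamma p/\varrho)^{1/2}$. When $\varrho,u,\mathbf B$ are of order one, a flow of Mach number $\eps\in(0,1]$ is therefore a solution of \eqref{euler} with
\[
p=\eps^{-2}+\pi .
\]
We ask whether a contact discontinuity persists for a time independent of $\eps$.

\subsection{Related works}
Morando, Trakhinin and Trebeschi \cite{MTT} constructed two-dimensional MHD contact discontinuities under the Rayleigh--Taylor sign condition, and Trakhinin and Wang \cite{TW} treated the problem with surface tension. Wang and Xin \cite{WX} proved local well-posedness in two and three dimensions with neither assumption. Theirs is the closest result to ours, and we use it for fixed $\eps$. Its existence time depends on an upper bound for the pressure, and its energy contains $m$ time derivatives. Neither is controlled as $\eps\to0$.

Uniform existence at low Mach number goes back to Klainerman and Majda \cite{KM}; see Schochet \cite{Sch} for bounded domains and M\'etivier and Schochet \cite{MS} for general data with variable entropy. For the ideal MHD we refer to Jiang, Ju and Li \cite{JJL} in the whole space, and to Ju, Schochet and Xu \cite{JSX} for a joint limit in the Mach and Alfv\'en numbers with fixed boundaries. Fixed walls tangent to the field are treated in \cite{WZ,Se,JWZ}. Zhang \cite{Z1,Z2} obtained the incompressible limit of current-vortex sheets, where the field is tangent to a free interface. We know of no earlier estimate for MHD contact discontinuities that is uniform in the Mach number.

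\subsection{Lagrangian reformulation}
Let $\Omega_\pm=\Omega\cap\{\pm x_3>0\}$, $\Sigma=\{x_3=0\}$ and $\Gamma=\Sigma\cup\Sigma_+\cup\Sigma_-$. Write $\jump f=f_+-f_-$ on $\Sigma$. Equations and norms on $\Omega$ are understood on $\Omega_+$ and $\Omega_-$ separately. For the flow map $\eta$ put
\[
\A=(\nabla\eta)^{-T},\quad J=\det\nabla\eta,\quad (\naba)_i=\p_i^\A=\A_{ij}\p_j,\quad N=J\A e_3=\p_1\eta\times\p_2\eta .
\]
Let $\rho,v,b$ be the Lagrangian density, velocity and field, and set
\[
q=\pi+\tfrac12|b|^2,\qquad \kappa=\frac1{\gamma p}=\eps^2k,\qquad \p_b=b\cdot\naba .
\]
As in \cite{WX}, the problem becomes
\begin{equation}\label{mhd}
\begin{cases}
\dt\eta=v,\qquad \rho\dt v+\naba q=\p_bb&\text{in }\Omega,\\
\dt b-\kappa b\,\dt\pi=\p_bv,\qquad\kappa\dt\pi+\diva v=0,\qquad\diva b=0&\text{in }\Omega,\\
\jump\pi=0,\quad\jump v=\jump b=0\ \text{ on }\Sigma,\qquad v=0\ \text{ on }\Sigma_\pm,\\
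(\eta,\pi,v,b)|_{t=0}=(\eta_0,\pi_0,v_0,b_0),
\end{cases}
\end{equation}
where $\rho=\rho_0(p/p_0)^{1/\gamma}$ and $p_0=\eps^{-2}+\pi_0$.

\subsection{Expressions of $\rho$ and $b$}
Define $\theta=(\eps^2p)^{-1/\gamma}=1+\eps^2\vartheta(\pi)$, so that $\vartheta'=-k\theta$. Conservation of mass and Cauchy's integral state that $\rho J$ and $J\A^Tb$ do not depend on time; see \cite[Section 1.4]{WX}. Hence
\begin{equation}\label{frozen}
r:=\rho\theta,\qquad J/\theta,\qquad\mu:=b\cdot N,\qquad X:=\theta\p_b\qquad\text{do not depend on }t,
\end{equation}
and
\begin{equation}\label{Xform}
\theta b=X\eta,\qquad r\dt v+\theta\naba q=Xb,\qquad\dt(\theta b)=Xv .
\end{equation}

\section{Main results}

\subsection{Statement of the results}
Fix an integer $m\ge4$. Let $\norm\cdot_j$ and $|\cdot|_j$ be the norms of $H^j(\Omega_\pm)$ and $H^j(\Sigma)$. We call the data \emph{admissible} if they satisfy the hypotheses of \cite{WX}, namely:
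\begin{itemize}
\item $\eta_0,p_0,v_0,b_0,\rho_0\in H^m(\Omega_\pm)$ and $\eta_0\in H^m(\Sigma)$;
\item $\eta_0$ is an orientation preserving $C^1$ diffeomorphism of $\bar\Omega$ which preserves each wall;
\item $\rho_0,p_0>0$ in $\bar\Omega_\pm$, $\Div_{\A_0}b_0=0$ in $\Omega$, and $b_0\cdot N_0\ne0$ on $\Gamma$;
\item for $0\le j\le m-1$, the time derivatives computed from the equations satisfy $\jump{\dt^j(p,v,b)(0)}=0$ on $\Sigma$ and $\dt^jv(0)=0$ on $\Sigma_\pm$.
\end{itemize}

\begin{thm}[Wang--Xin {\cite[Theorem 2.1, Proposition 1.2, Sections 7--8]{WX}}]\label{WXthm}
For admissible data, \eqref{mhd} has a unique solution on some interval $[0,T]$ with
\begin{equation}\label{WXen}
\sup_{[0,T]}\Big(\sum_{j=0}^m\norm{\dt^j(p,v,b)}_{m-j}+\norm\eta_m+|\eta|_m\Big)\le C .
\end{equation}
Here $T$ and $C$ depend only on an upper bound for $\norm{(\eta_0,p_0,v_0,b_0,\rho_0)}_m+|\eta_0|_m$ and on positive lower bounds for $\rho_0,p_0,J_0$ in $\Omega$ and $|b_0\cdot N_0|$ on $\Gamma$. Moreover $\jump\eta=\jump{\p_3\eta}=\jump{\p_3v}=0$.
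\end{thm}

By a solution we always mean one for which the left side of \eqref{WXen} is finite. Our main result removes the dependence of $T$ on the size of the pressure.

\begin{thm}\label{main}
Let $m\ge4$ and $M,c_0>0$. There are $T_0,C>0$, depending only on $m,\gamma,M,c_0$, with the following property. Let $0<\eps\le1$, and let the data be admissible with
\begin{gather}
\rho_0,\ \eps^2p_0,\ J_0\ge c_0\ \text{ in }\Omega,\qquad|b_0\cdot N_0|\ge c_0\ \text{ on }\Gamma,\label{h1}\\
\norm{(\eta_0,\pi_0,v_0,b_0,\rho_0)}_m+|\eta_0|_m+\eps^{-1}\norm{\Div_{\A_0}v_0}_{m-1}\le M.\label{h2}
\end{gather}
Then \eqref{mhd} has a unique solution on $[0,T_0]$, and on this interval $J,\rho\ge1/C$ and
\begin{equation}\label{mainest}
\norm{\nabla_{t,x}(\nabla\eta,v,b)}_{L^\infty}+\norm{(\pi,\nabla\pi,\eps^{-1}\diva v)}_{L^\infty}+|\eta|_m+\sum_{j=1}^m\eps^{j-1}\norm{(v,b)}_j\le C .
\end{equation}
\end{thm}

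\begin{cor}\label{limit}
Consider data as in Theorem \ref{main} along a sequence $\eps\to0$. Along a subsequence, $(\eta,\nabla\eta,\rho,v,b)$ converges uniformly on $[0,T_0]\times\Omega_\pm$, and $q$ converges weakly-$*$ in $L^\infty(0,T_0;W^{1,\infty})$. In the limit $(\nabla\eta,v,b)$ is Lipschitz on each side, $\eta\in L^\infty(0,T_0;H^m(\Sigma))$, and
\[
\dt\eta=v,\quad\dt\rho=0,\quad\rho\dt v+\naba q=\p_bb,\quad\dt b=\p_bv,\quad\diva v=\diva b=0,
\]
with $\jump{(q,v,b)}=0$ on $\Sigma$, $v=0$ on $\Sigma_\pm$ and $|b\cdot N|\ge c_0$ on $\Gamma$.
\end{cor}

The preparation in \eqref{h2} is the weakest that yields a Lipschitz bound, and this bound cannot be upgraded to a uniform $H^2$ bound. To state this, let $\psi=e(x_1,x_2)\psi_1(x_3)$, where $e$ is a nonconstant real eigenfunction of the Laplacian on $\mathbb T^2$ and $0\ne\psi_1\in C_c^\infty(0,1)$. Take $\eta_0=\mathrm{id}$, $b_0=e_3$, and $\rho_0=\bar\rho_\pm$ in $\Omega_\pm$ with distinct positive constants $\bar\rho_\pm$. For $1\le a_\eps\le1/\eps$ consider either of the families
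\begin{equation}\label{ex}
(\pi_0,v_0)=(a_\eps\psi,0),\qquad(\pi_0,v_0)=(0,\eps a_\eps\nabla\psi).
\end{equation}
For small $\eps$ these data are admissible, since they coincide with a steady state near $\Gamma$.

\begin{thm}\label{sharp}
Fix $\tau_0>(\bar\rho_+/\gamma)^{1/2}$ and one of the families \eqref{ex}.

$(i)$ If $a_\eps\to\infty$, there is no sequence $\eps\to0$ along which the solutions exist on $[0,\tau_0\eps]$ with $\nabla(v,b)$ bounded in $L^\infty$.

$(ii)$ If $a_\eps=1$, then Theorem \ref{main} applies, but $\sup_{[0,\tau_0\eps]}\norm b_2\to\infty$ as $\eps\to0$.
\end{thm}

\begin{rem}
For $\eps=1$ the hypotheses of Theorem \ref{main} are those of Theorem \ref{WXthm}. For small $\eps$ they bound only the first time derivative of $(v,b)$, and $\dt^jv(0)$ may have size $\eps^{1-j}$. The density jump may be large, vanish or change sign. Two-dimensional flows are included as flows independent of $x_2$.
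\end{rem}

\begin{rem}
We do not prove uniqueness for the limit problem in the class of Corollary \ref{limit}. Also, Theorem \ref{sharp}$(i)$ rules out uniform Lipschitz bounds for less prepared data, but does not say that their lifespan tends to zero.
\end{rem}

\subsection{Strategy of the uniform estimates}
A sound wave accelerates the two sides of $\Sigma$ at different rates, while the field forbids any slip. The interface therefore emits Alfv\'en waves of amplitude and wavelength $\eps$. This is the mechanism behind Theorem \ref{sharp}, and it means that only one normal derivative can be bounded. We combine conormal and Lipschitz norms, as in Gu\`es \cite{G} and Masmoudi and Rousset \cite{MR}, with the weighted derivative $\eps\dt$ familiar from \cite{Sch,MS}.

By \eqref{frozen}, the Alfv\'en operator $r\dt^2-X^2$ is determined by the data. Near $\Gamma$ we choose labels in which its principal part is a multiple of $\dt^2-\p_3^2$. Horizontal derivatives then do not see the short waves, and the Els\"asser variables solve one-dimensional transport equations forced by $\nabla q$. Together with elliptic estimates for $q$ and an energy estimate for time derivatives, this gives the Lipschitz bound.

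At the highest order we use the good unknowns of Alinhac \cite{Al}, with two corrections. If $\xi$ is a highest order derivative of $\eta$, they satisfy a transmission problem with the surface force $\jump\rho(\xi\cdot N)\dt v$. That transversality controls $\xi$ in $L^2(\Sigma)$ is a key observation of \cite{WX}. There the boundary integrals are then integrated by parts in time, which here would produce $\dt^2v\sim1/\eps$. Instead we prove an $L^2$ estimate that accepts any surface force in $\jump\rho L^2$. It comes from perturbing the energy by the cross helicity, as in Trakhinin's symmetrization for current-vortex sheets \cite{T}. The new point is to use the \emph{inverse} of the perturbed form on solenoidal fields. The force then acts on exactly the trace that is dissipated.

\subsection{Notation}
Repeated Latin indices run over $1,2,3$, and $\iota$ runs over $1,2$. We write $\bp=(\p_1,\p_2)$, $\Lambda=(1-\p_1^2-\p_2^2)^{1/2}$, $D_0=\eps\dt$ and $D^\alpha=D_0^{\alpha_0}\p_1^{\alpha_1}\p_2^{\alpha_2}\p_3^{\alpha_3}$. A multi-index is \emph{tangential} if $\alpha_3=0$. The symmetric commutator is $[D^\alpha,f,g]=D^\alpha(fg)-fD^\alpha g-gD^\alpha f$. The space $L^j_{x_3}H^\sigma$ has the Sobolev norm in the horizontal variables. Constants $C_0$ depend only on $m,\gamma,M,c_0$. Constants $C_K$ may also depend on the number $K$ in \eqref{boot2}. Neither depends on $\eps$.

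\section{Adapted labels and the energy functional}

Let $d(x_3)$ be the distance from $x_3$ to $\{0,\pm1\}$.

\begin{lem}\label{labels}
There are $\ell\in[1/C_0,1/10]$ and a homeomorphism $\Psi$ of $\bar\Omega$, equal to the identity on $\Sigma$, which restricts to diffeomorphisms of $\bar\Omega_\pm$ with $\norm{\Psi^{\pm1}}_m\le C_0$, such that after composing all unknowns with $\Psi$,
\[
X=s\p_3,\quad s=\operatorname{sgn}(\mu)\sqrt r\qquad\text{in }\cC:=\{d<4\ell\}.
\]
\end{lem}
\begin{proof}
Mollify $\eta_0$ horizontally near the walls and glue the result to $\eta_0$ with a cutoff in $x_3$. This gives a map $\eta_1$, close to $\eta_0$ in $C^1$ and equal to it near $\Sigma$, which preserves the walls and has $H^m$ traces on all of $\Gamma$. It is a covering of $\bar\Omega$ with one sheet, hence a diffeomorphism.

On each side of each component of $\Gamma$ solve
\[
\p_3Y=W(Y),\qquad Y|_\Gamma=\eta_1,\qquad W=(\theta b/s)|_{t=0}\circ\eta_0^{-1},
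\]
where the sign of $s$ is that of $\mu$ on this component. Both $W$ and $Y|_\Gamma$ are of class $H^m$, and $W$ is uniformly transversal and points upward. Differentiating the equation and using Gronwall's inequality, we see that $Y$ is a diffeomorphism on a one-sided neighborhood of width $1/C_0$, with $H^m$ norm at most $C_0$.

The map $\Psi_1=\eta_1^{-1}\circ Y$ is bounded in $C^2$. On $\Gamma$ it is the identity and $\p_3\Psi_{1,3}\ge1/C_0$. Choose a cutoff $0\le\chi\le1$, equal to $1$ near $0$ and supported in $[0,\delta]$, with $|d\chi'(d)|\le\delta$. Then $\Psi_2=\mathrm{id}+\chi(d)(\Psi_1-\mathrm{id})$ satisfies
\[
\bp\Psi_2=(e_1,e_2)+O(\delta),\qquad\p_3\Psi_{2,3}=1-\chi+\chi\p_3\Psi_{1,3}+O(\delta).
\]
For small $\delta$ it is a local diffeomorphism of $\bar\Omega_\pm$ which preserves the interior and fixes the boundary, hence a diffeomorphism. Take $\Psi=\eta_0^{-1}\circ\eta_1\circ\Psi_2$. Near $\Gamma$ the new initial map is $Y$, so $X\eta_0=s\p_3\eta_0$ by \eqref{Xform}.
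\end{proof}

We use these labels until Section \ref{sec:proof}. The system \eqref{mhd} is unchanged, and \eqref{h1}--\eqref{h2} hold with new constants. Now $\p_3\eta$ may jump, but still $\jump\eta=0$ and $\jump{\naba v}=0$. In $\cC$,
\begin{equation}\label{collar}
\p_3\eta=\theta b/s,\qquad\p_b=\theta^{-1}s\p_3=J^{-1}\mu\p_3,\qquad\p_3\mu=J\diva b=0 .
\end{equation}
Put $\cL(V,B)=(\dt V-s^{-1}\p_3B,\ s^{-1}\dt B-\p_3V)$. Then \eqref{Xform} reads
\begin{equation}\label{Leq}
\cL(v,b)=G=(G_1,G_2):=-\big(\rho^{-1}\naba q,\ s^{-1}\eps D_0(\vartheta b)\big)\qquad\text{in }\cC.
\end{equation}
Equivalently, the Els\"asser variables $z^\pm=v\pm b/s$ satisfy
\begin{equation}\label{els}
(\dt\mp\p_3)z^\pm=G^\pm:=G_1\pm G_2-b\,\p_3s^{-1}\qquad\text{in }\cC .
\end{equation}

Fix a cutoff $0\le\zeta(x_3)\le1$ supported in $\cC$ and equal to $1$ for $d\le3\ell$. For $0\le t\le\ell/2$ let
\[
\varphi=\min\{(d-\ell-2t)_+,\ell\},\qquad\omega=\eps+\varphi,\qquad Z^\alpha=\omega^{\alpha_3}D^\alpha .
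\]
Thus $\varphi=0$ for $d\le\ell$, $\varphi=\ell$ for $d\ge3\ell$, and $\dt\varphi=-2|\p_3\varphi|$. At each time define
\begin{gather*}
\norm f_{\cH^n}=\sum_{|\alpha|\le n}\norm{Z^\alpha f}_0,\qquad\norm f_{\cX^n}=\norm f_{\cH^n}+\norm{\p_3f}_{\cH^{n-1}},\qquad\cY^n=\cH^n\cap\cX^{n-1},\\
\langle f\rangle_n=\sum_\pm\sum_{|\alpha|\le n,\,\alpha_3=0}\norm{D^\alpha f}_{H^{1/2}(\p\Omega_\pm)}.
\end{gather*}
For functions defined only in $\cC$ the norms are taken there. The product rules for these spaces are collected in Lemma \ref{prod}. Since $\eps\le\omega$,
\begin{equation}\label{epsD}
\norm{\eps D_0f}_{\cX^{m-1}}\ls\norm f_{\cH^m}.
\end{equation}
The energy functional is
\begin{align*}
\cG={}&\norm{(\eta,v,b)}_{\cH^m}+\norm{\nabla_{t,x}(v,b)}_{\cH^{m-2}\cap L^\infty}+\norm q_{\cH^{m-1}}+\norm{\nabla q}_{\cX^{m-2}}\\
&+\sum_{j=0}^{m-1}\norm{\dt D_0^j(v,b,\eps\pi)}_0 .
\end{align*}

\begin{lem}\label{init}
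For $0\le j\le m-1$,
\[
\norm{D_0^j(\pi,v,b,\nabla\eta,\nabla\pi,\nabla v,\nabla b,D_0\pi,\dt v,\dt b)(0)}_{m-1-j}\le C_0 .
\]
In particular $\cG(0)\le C_0$.
\end{lem}
\begin{proof}
Let $\sigma=\eps^{-1}\diva v$ and $W=(r,\pi,v,b,\nabla(r,\eta,\pi,v,b),\sigma)$. By \eqref{mhd}, $\dt v$, $\dt b$ and $D_0\pi=-\sigma/k$ are smooth functions of $W$, uniformly in $\eps$. Also $D_0\sigma=\diva\dt v+\dt\A_{ij}\p_jv_i$. So $W$ solves a quasilinear first order system $D_0W=A_i(W)\p_iW+A_0(W)$ whose coefficients are smooth uniformly in $\eps$. Since $\norm{W(0)}_{m-1}\le C_0$ and $m-1\ge3$, induction gives $\norm{D_0^jW(0)}_{m-1-j}\le C_0$.
\end{proof}

In Sections \ref{sec:lin}--\ref{sec:top} we consider a solution on $[0,T]$, $T\le\ell/2$, such that
\begin{gather}
\norm{(\nabla\eta,b,\eps^2p)(t)-(\nabla\eta,b,\eps^2p)(0)}_{L^\infty}\le\delta_0,\label{boot1}\\
\cG(t)\le K.\label{boot2}
\end{gather}
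Here $\delta_0=1/C_0$ is so small that $J,\rho,\theta,k$ lie in $[1/C_0,C_0]$. By Lemma \ref{prod} and \eqref{collar},
\begin{equation}\label{basic}
\norm{(v,b)}_{\cY^m}+\norm{(\nabla\eta,q,\pi)}_{\cX^{m-1}}+\norm{(\nabla_{t,x}(\nabla\eta,\rho,k),\nabla q,\nabla\pi,D_0\pi)}_{L^\infty}\le C_K .
\end{equation}
We also have
\begin{equation}\label{agmon}
\norm{\eps D_0\nabla_{t,x}b}_{L^\infty}\le C_K .
\end{equation}
Indeed $f=\eps D_0\nabla_{t,x}b$ satisfies $\norm{\Lambda f}_0\ls\eps K$, $\norm{\p_3f}_0+\norm{\Lambda^2f}_0\ls K$ and $\norm{\Lambda\p_3f}_0\ls K/\eps$. By \eqref{tr}, its norms in $L^\infty_{x_3}H^{1/2}$ and $L^\infty_{x_3}H^{3/2}$ are $O(\eps^{1/2}K)$ and $O(\eps^{-1/2}K)$. Their geometric mean controls $\norm f_{L^\infty}$.

\section{A linear transmission problem}\label{sec:lin}

Let $U=(V,B,P)\in L^\infty(0,T;L^2)$ and $Q=P+b\cdot B$. Suppose that
\begin{equation}\label{lin}
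\begin{cases}
\rho\dt V+\naba Q-\p_bB=F_1,\\
\dt B-\kappa b\,\dt P-\p_bV=F_2,\\
\kappa\dt P+\diva V=F_3,
\end{cases}
\end{equation}
where $F$ and $\diva B$ belong to $L^2((0,T)\times\Omega_\pm)$. Near $\Gamma$ these four quantities determine $\p_3U$ from $\dt U$ and $\bp U$, with Lipschitz coefficients. Indeed they give $\mu\p_3V$, $N\cdot\p_3B$ and $N\p_3Q-\mu\p_3B$. In particular $U$ has traces. We assume that $\jump U\in L^2((0,T)\times\Sigma)$ and
\begin{equation}\label{linbc}
V=0\ \text{ on }\Sigma_\pm,\qquad\jump V=0,\quad\jump{QN-\mu B}=f=\jump\rho f_1+f_2\ \text{ on }\Sigma .
\end{equation}
The usual energy identity is
\begin{multline}\label{enid}
\tfrac12\dt(\rho|V|^2+|B|^2+\kappa P^2)+\diva(QV-(V\cdot B)b)\\
=V\cdot F_1+B\cdot F_2+QF_3+\tfrac12(\dt\rho|V|^2+\dt\kappa P^2),
\end{multline}
and $|\dt\kappa|\le C_K\kappa$. It leaves the integral $\int_\Sigma V\cdot f$, which the energy does not control. The following estimate avoids it.

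\begin{prop}\label{linest}
If the right side is finite for $t=T$, then $U\in C([0,T);L^2)$ and
\begin{align*}
\norm{(V,B,\eps P)(t)}_0^2\le{}&C_0\norm{(V,B,\eps P)(0)}_0^2\\
&+C_K\int_0^t\Big(\norm{(U,F)}_0^2+|f_1|_0^2+|f_2|_{1/2}^2+\sum_\pm|U_\pm|_{-1/2}^2\Big).
\end{align*}
\end{prop}
\begin{proof}
Until Step 5 assume that $U\in H^1((0,T)\times\Omega_\pm)$.

\emph{Step 1: the multiplier.} Let $\lambda=\delta(1-x_3^2)\operatorname{sgn}(\mu|_\Sigma)\jump r$, with $\delta=1/C_0$ small. For $\tilde U=(\tilde V,\tilde B,\tilde P)$ put
\[
S\tilde U=\big(\tilde V-\lambda(\tilde B-\kappa b\tilde P),\ \tilde B-\lambda\rho\tilde V,\ \tilde P+\lambda\rho\,b\cdot\tilde V\big).
\]
The matrix $S$ is symmetric for the product $(U,\tilde U)_*=\rho V\cdot\tilde V+B\cdot\tilde B+\kappa P\tilde P$, and $\frac12\le S\le2$. Define $\tilde U$ and $c\in H^1_0(\Omega)$, with $c$ continuous across $\Sigma$, by
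\begin{equation}\label{defc}
U=S\tilde U+(0,\naba c,0),\qquad\int_\Omega J\tilde B\cdot\naba\phi=0\quad\text{for all }\phi\in H_0^1(\Omega).
\end{equation}
Eliminating $\tilde U$ gives a uniformly elliptic equation in divergence form for $c$. Its coefficients are Lipschitz in $(t,x)$ on each side of $\Sigma$. It is therefore uniquely solvable, with $\norm{\tilde U}_0+\norm c_1\le C_0\norm U_0$. Difference quotients give $\dt c\in L^2_tH_0^1$ and $c\in L^2_tH^2(\Omega_\pm)$. Moreover $\diva\tilde B=0$ and $\jump{\tilde B}\cdot N=0$.

\emph{Step 2: the interior identity.} Set $\tilde Q=\tilde P+b\cdot\tilde B$. Then $Q=\tilde Q+\p_bc$, so the second derivatives of $c$ cancel in
\[
\p_i^\A Q-\p_bB_i=\p_i^\A\tilde Q-\p_b(\tilde B_i-\lambda\rho\tilde V_i)+\p_i^\A b\cdot\naba c .
\]
Also $\diva V=\diva\tilde V-\tilde B\cdot\naba\lambda+\p_b(\lambda\kappa\tilde P)$. Multiply the equations \eqref{lin} by $\tilde V$, $\tilde B$, $\tilde Q$ and add. Up to terms bounded by $C_K(|\tilde U|^2+|\nabla c|^2)$, the left side is $(\tilde U,\dt U)_*+\diva\mathcal F$, where
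\[
\mathcal F=\tilde Q\tilde V-(\tilde V\cdot\tilde B)b+\tfrac\lambda2(\rho|\tilde V|^2+|\tilde B|^2+\kappa\tilde P^2)b .
\]
On the walls $\lambda=0$ and $\tilde V=V=0$, so $\mathcal F=0$. The term containing $\naba\dt c$ integrates to zero by \eqref{defc}. Hence $E=\frac12\int_\Omega J(\tilde U,S\tilde U)_*$ satisfies
\begin{equation}\label{dE}
E'\le\int_\Sigma\jump{\mathcal F\cdot N}+C_K\norm{(U,F)}_0^2 .
\end{equation}

\emph{Step 3: the interface.} Let $\mathbf t=\tilde QN-\mu\tilde B$, and let $\{\cdot\}$ denote the mean of the two traces. The quantities $\lambda,\kappa,b,N,\mu$ do not jump. Since $\jump{\naba c}$ is parallel to $N$, neither does $N\p_bc-\mu\naba c$. Thus \eqref{linbc} becomes
\begin{equation}\label{tj}
\jump{\tilde V}=\lambda(\jump{\tilde B}-\kappa b\jump{\tilde P}),\qquad\jump{\mathbf t}=f-\lambda\mu\jump{\rho\tilde V}.
\end{equation}
The first relation, $\jump{\tilde B}\cdot N=0$ and $b\cdot\mathbf t=\mu\tilde P$ give
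\[
\jump{\tilde V}\cdot\{\mathbf t\}=-\tfrac12\lambda\mu\jump{|\tilde B|^2+\kappa\tilde P^2}.
\]
We insert this in $\jump{\tilde V\cdot\mathbf t}=\{\tilde V\}\cdot\jump{\mathbf t}+\jump{\tilde V}\cdot\{\mathbf t\}$ and find
\begin{align}
\jump{\mathcal F\cdot N}&=\{\tilde V\}\cdot f+\tfrac12\lambda\mu\big(\jump{\rho|\tilde V|^2}-2\{\tilde V\}\cdot\jump{\rho\tilde V}\big)\notag\\
&=\{\tilde V\}\cdot f-\tfrac12\delta|\mu|\theta\jump\rho^2\,\tilde V_+\cdot\tilde V_- .\label{key}
\end{align}
The decomposition $\jump{\mathbf t}=\jump{\tilde Q}N-\mu\jump{\tilde B}$ is orthogonal. So \eqref{tj} yields $|\jump{\tilde V}|\le C_0\delta|\jump{\mathbf t}|$, and then $|\jump{\tilde V}|\le|f|+|\{\tilde V\}|$ for small $\delta$. Therefore
\[
\tilde V_+\cdot\tilde V_-=|\{\tilde V\}|^2-\tfrac14|\jump{\tilde V}|^2\ge\tfrac12|\{\tilde V\}|^2-\tfrac12|f|^2 .
\]
The last term of \eqref{key} thus absorbs $\jump\rho\{\tilde V\}\cdot f_1$, and
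\[
\int_\Sigma\jump{\mathcal F\cdot N}\le C_0|(f_1,f_2)|_0^2+|f_2|_{1/2}|\{\tilde V\}|_{-1/2}.
\]
By the positivity of $S$, the relation \eqref{defc} expresses $\p_3c$, and hence $\tilde V$, linearly in $U$, $\bp c$ and $\tilde B\cdot N$. The coefficients have Lipschitz norm at most $C_K$. Since $J\A^T\tilde B$ is solenoidal, $|\tilde B\cdot N|_{-1/2}+|\bp c|_{-1/2}\le C_0\norm U_0$. Hence $|\tilde V_\pm|_{-1/2}\le C_K(|U_\pm|_{-1/2}+\norm U_0)$. With \eqref{dE} this proves the asserted bound for $E(t)$.

\emph{Step 4: the gradient part.} By \eqref{defc},
\[
\int_\Omega J|\naba c|^2=\int_\Omega J(B+\lambda\rho\tilde V)\cdot\naba c .
\]
The last two equations of \eqref{lin} give $\dt B=\curl_\A(V\times b)+V\cdot\naba b+F_2+bF_3$, and $V\times b\in H_0^1(\Omega)$. So, for $\phi\in H_0^1(\Omega)$ independent of time,
\[
\Big|\frac d{dt}\int_\Omega JB\cdot\naba\phi\Big|\le C_K\norm{(U,F)}_0\norm\phi_1 .
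\]
Integrate in time and take $\phi=c(t)$. This gives
\[
\norm{c(t)}_1\le C_0(\norm{\tilde V(t)}_0+\norm{B(0)}_0)+C_K\int_0^t\norm{(U,F)}_0,
\]
and the estimate follows. Changing the sign of $\lambda$ gives the same estimate backward in time.

\emph{Step 5: regularization.} For general $U$, mollify in $(t,x_1,x_2)$ near $\Gamma$ and in all variables elsewhere, with kernels that use only later times. By the expression for $\p_3U$ and Friedrichs' lemma, the approximations are in $H^1$ and solve \eqref{lin} with right sides converging to $F$ in $L^2$. They satisfy the boundary conditions on $V$. The last condition in \eqref{linbc} acquires commutators of the mollifier with Lipschitz functions, applied to $\jump U$ and $f_1$. These tend to zero in $H^1$ on the interface and are included in $f_2$. Apply the estimate to differences of approximations, forward and backward from a time at which a subsequence converges in $L^2$. This subsequence is then Cauchy in $C([0,T'];L^2)$ for every $T'<T$, which completes the proof.
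\end{proof}

The same regularization justifies integrating \eqref{enid} over $\Omega$ when $\jump U=0$, and against a Lipschitz weight vanishing near $\Gamma$ when no boundary condition is imposed. It also gives the corresponding continuity in time in these two cases.

\section{Pressure and boundary estimates}\label{sec:pr}

\begin{lem}\label{H1}
One has $\norm{D_0^mq}_0+\sum_{j\le m-1}\norm{D_0^j(v,b,q)}_1\le C_K$.
\end{lem}
\begin{proof}
Only the gradients of $(\hat v,\hat b,\hat q)=D_0^{m-1}(v,b,q)$ need an argument. The functional $\cG$ controls $\bp(\hat v,\hat b)$ everywhere and $\nabla(\hat v,\hat b)$ for $d\ge3\ell$. In $\cC$ we have $s\p_3v=\theta\dt b-\eps k\theta bD_0\pi$, which bounds $\p_3\hat v$ by Lemma \ref{prod}(ii). The same lemma shows that $\naba\hat q-\p_b\hat b$ and $\diva\hat b$ are bounded in $L^2$ by $C_K$.

Thus $\nabla\hat q$ is bounded for $d\ge3\ell$, $N\cdot\p_3\hat b$ is bounded, and $\norm{\hat b}_1\le C_K(1+\norm{\hat q}_1)$. Pairing with $\zeta\naba\hat q$ gives
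\[
\int\zeta|\naba\hat q|^2\le C_K\norm{\hat q}_1+\Big|\int\zeta\theta^{-1}s\A_{i\iota}\,\p_\iota\hat q\,\p_3\hat b_i\Big| .
\]
Integrate by parts in $x_3$ and then in $x_\iota$. The last term is at most $C_K\norm{\hat q}_1(1+\langle\hat b\rangle_0)$, and $\langle\hat b\rangle_0^2\le C_K\norm{\hat b}_1$ by \eqref{tr}. Hence $\norm{\hat q}_1^2\le C_K(1+\norm{\hat q}_1)^{3/2}$.
\end{proof}

Divide the momentum equation by $\rho$ and take its divergence. With $g=J\rho^{-1}\A^T\A$,
\begin{equation}\label{peq}
\p_i(g_{ij}\p_jq)=JkD_0^2q+\mathfrak f,
\end{equation}
where, with $\mathfrak n(u)=\p^\A_iu_j\p_j^\A u_i-(\diva u)^2$,
\begin{align*}
J^{-1}\mathfrak f={}&\rho^{-1}\mathfrak n(b)-\mathfrak n(v)+\naba r^{-1}\cdot Xb-\tfrac k2D_0^2|b|^2\\
&+D_0k\,D_0\pi-(\eps kD_0\pi)^2+r^{-1}\naba\theta\cdot\p_bb .
\end{align*}
The form $\mathfrak n$ contains no product of two normal derivatives. The second line is $O(\eps C_K)$ in $\cH^{m-2}\cap L^\infty$, because $D_0\pi$ and $\eps\nabla\pi$ are bounded in $\cX^{m-2}$. Lemma \ref{prod}(i) and \eqref{agmon} therefore give
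\begin{equation}\label{fest}
\norm{\mathfrak f}_{\cH^{m-2}\cap L^\infty}\le C_K .
\end{equation}
Put $\mathfrak h=-s^{-1}J\A_{i\iota}\p_\iota b_i$, which equals $s^{-1}N\cdot\p_3b$. Then $g_{3j}\p_jq-\mathfrak h=-N\cdot\dt v$ in $\cC$, so
\begin{equation}\label{pbc}
\jump q=\jump{g_{3j}\p_jq-\mathfrak h}=0\ \text{ on }\Sigma,\qquad g_{3j}\p_jq=\mathfrak h\ \text{ on }\Sigma_\pm .
\end{equation}

\begin{lem}\label{ell}
For $n=m-3$,
\[
\norm q_{\cH^{n+2}}+\norm{\nabla q}_{\cX^{n+1}}\le C\Big(\norm{\mathfrak f}_{\cH^n}+\langle\mathfrak h\rangle_n+\norm{D_0^{n+2}q}_0+\sum_{j\le n+1}\norm{D_0^jq}_1\Big),
\]
where $C$ depends only on $C_0$ and $\norm{(g,Jk)}_{\cX^{m-1}}$. The same holds for $n=m-2$ with $\norm{\nabla q}_{L^\infty}$ added in the bracket.
\end{lem}
\begin{proof}
We bound $\norm{Z^\beta\nabla q}_0$ for $|\beta|\le n+1$ by lexicographic induction on $(|\beta|,\beta_3,-\beta_0)$. Pure time derivatives appear on the right side. Otherwise write $\beta=\nu+e_i$, with $i=3$ if $\beta_3\ge1$ and $i\in\{1,2\}$ if not. By Lemma \ref{prod}(ii), the commutators $[Z^{\beta'},g]\nabla q$ with $|\beta'|=|\beta|$ and $[Z^\nu,Jk]D_0^2q$ are controlled by earlier terms. The function $Z^\nu D_0^2q$ is a pure time derivative, or is dominated by some $Z^{\beta'}\nabla q$ with $|\beta'|=|\beta|$, $\beta_3'\le\beta_3$ and $\beta_0'=\beta_0+2$. So $Z^\nu$ of the right side of \eqref{peq} is controlled in $L^2$.

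If $\beta_3=0$, apply $Z^\beta$ to \eqref{peq}--\eqref{pbc} and test with $Z^\beta q$. In the source and boundary terms move $\p_i$ onto the test function. The boundary term is then at most $C\langle\mathfrak h\rangle_n\norm{Z^\beta q}_1$, and ellipticity gives the bound. If $\beta_3\ge1$, then $Z^\beta\p_\iota q=\omega Z^{\nu+e_\iota}\p_3q$ is an earlier term, and
\[
Z^\beta(g_{3j}\p_jq)=\omega Z^\nu\big(JkD_0^2q+\mathfrak f-\p_\iota(g_{\iota j}\p_jq)\big)
\]
controls $Z^\beta\p_3q$. This closes the induction.

Now \eqref{peq} bounds $\p_3(g_{3j}\p_jq)$ in $\cH^n$. Thus $g_{3j}\p_jq$ and $\bp q$ are bounded in the algebra $\cX^{n+1}$, and so is $\nabla q$.
\end{proof}

The highest derivatives of the pressure will be bounded uniformly only in $L^2$ in time. Define
\[
\cD=1+\norm q_{\cH^m}+\norm{\nabla q}_{\cX^{m-1}}+\langle(v,b)\rangle_{m-1}.
\]
The functions $\bp\nabla q$, $D_0\nabla q$ and $D_0^2q$ are $O(\cD)$ in $\cX^{m-2}\subset L^\infty$. Then \eqref{peq} and \eqref{fest} bound $\p_3^2q$. With \eqref{epsD} and \eqref{agmon} we obtain
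\begin{equation}\label{Gest}
\norm{(\nabla^2q,D_0\nabla q,\eps D_0\nabla\pi,\nabla G,\nabla G^\pm)}_{L^\infty}+\norm{(G,G^\pm)}_{\cX^{m-1}}\le C_K\cD .
\end{equation}

\begin{prop}\label{Dest}
One has $\cD(t)\le C_K\eps^{-1/2}$ and $\int_0^t\cD^2\le C_Kt^{1/2}$.
\end{prop}
\begin{proof}
Lemmas \ref{H1} and \ref{ell} and \eqref{fest} give
\begin{equation}\label{Dtr}
\cD\le C_K\big(1+\langle\bp(v,b)\rangle_{m-2}\big).
\end{equation}
By \eqref{tr} and $\eps\le\omega$, the last norm is at most $C\eps^{-1/2}\norm{(v,b)}_{\cH^m}$. This is the first claim.

Let $\nu$ be tangential with $|\nu|\le m-2$, and let $u=\zeta D^\nu z^\pm$. Then $\norm{\Lambda^2u}_0+\norm{\dt u}_0\le C_K$, and $\norm{\Lambda(\dt\mp\p_3)u}_0\le C_K\cD$ by \eqref{els}. Multiply $(\dt\mp\p_3)u$ by $\Lambda^3u$ and integrate over one side of one component $\Gamma'$ of $\Gamma$. Whatever the sign of the boundary term,
\[
\int_0^t\norm u_{H^{3/2}(\Gamma')}^2\le\big|\norm{\Lambda^{3/2}u(t)}_{L^2}^2-\norm{\Lambda^{3/2}u(0)}_{L^2}^2\big|+C_K\int_0^t\cD,
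\]
where the $L^2$ norms are taken on that side. The first term on the right is at most $C_K\norm{\Lambda(u(t)-u(0))}_0\le C_Kt^{1/2}$, by interpolation. With \eqref{Dtr} we get $\int_0^t\cD^2\le C_K(t^{1/2}+\int_0^t\cD)$, and the second claim follows.
\end{proof}

\section{Lipschitz estimates}\label{sec:lip}

In this section and in Proposition \ref{top}, $T$ and $\eps$ are assumed small in terms of $K$. Any term $C_K(T+\eps)^{1/4}$ is then at most $1$. We improve \eqref{boot2} one group of terms at a time.

\begin{prop}\label{normal}
One has $\norm\eta_{\cH^m}+\norm{(\nabla\eta,v,b)}_{\cX^{m-1}}\le C_0$.
\end{prop}
\begin{proof}
On each side of $\Gamma$, one of $z^\pm$ is transported toward $\Gamma$ and the other away from it. We call them incident and emitted. On a wall $z^++z^-=0$. On $\Sigma$ the incident values are $v+b/s_+$ and $v-b/s_-$. They determine $v$ and $b$, because $s_+$ and $s_-$ have the same sign. So the emitted values are linear combinations of the incident ones, with time-independent coefficients.

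Differentiate these relations in time and use \eqref{els}. For $w^\pm=\p_3z^\pm$ we get
\begin{equation}\label{weq}
(\dt\mp\p_3)w^\pm=\p_3G^\pm\ \text{ in }\cC,\qquad w^{\rm em}=R\,w^{\rm inc}+R'(G^+,G^-)\ \text{ on }\Gamma .
\end{equation}
The matrices $R,R'$ act on the traces from both sides and are bounded in $H^{m-1/2}(\Gamma)$ by $C_0$.

Let $|\nu|\le m-2$. For tangential $\nu$, the $L^2$ estimate for the incident components gives
\[
\norm{\zeta D^\nu w^{\rm inc}(t)}_0^2+\int_0^t\norm{D^\nu w^{\rm inc}}_{L^2(\Gamma)}^2\le C_0+C_K\int_0^t\cD\le C_0 .
\]
The boundary relation, \eqref{Gest} and Proposition \ref{Dest} then give the same bound for $w^{\rm em}$. If $\nu_3\ge1$, then $(\dt\mp\p_3)\varphi\le0$ yields $\frac d{dt}\norm{\zeta\varphi^{\nu_3}D^\nu w^\pm}_0^2\le C_K\cD$. For the weight $\eps^{\nu_3}$ we use repeatedly
\begin{equation}\label{trade}
\eps\p_3w^\pm=\pm(D_0w^\pm-\eps\p_3G^\pm),
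\end{equation}
which reduces it to the tangential case with an error $C_K\eps\cD\le C_K\eps^{1/2}$. For $d\ge3\ell$ the equations bound $\dt(v,b)$ in $\cH^{m-1}$ by $C_K\cD$, and we integrate in time. Altogether $\norm{\p_3(v,b)}_{\cH^{m-2}}\le C_0(1+\norm{(v,b)}_{\cH^{m-2}})$.

Since $\dt\omega\le0$, integration in time gives $\norm{(v,b)}_{\cH^{m-2}}+\norm\eta_{\cH^m}\le C_0$. A tangential derivative of $(v,b)$ of order $m-1$ is $O(\eps K)$ if it contains $D_0$. Otherwise it differs from its initial value by $O(t^{1/2}K)$, by interpolation. Finally $\norm{(\theta,k)}_{\cX^{m-1}}\le C_0+\eps^2C_K$, and \eqref{collar} gives the bound for $\nabla\eta$.
\end{proof}

For the time derivatives we need products in space and time. Call a function \emph{basic} if it is a component of $\dt v,\dt b,\nabla v,\nabla q,D_0\pi$, or a smooth function of $(r,\nabla\eta,v,b,\pi)$ with bounds independent of $\eps$. A \emph{monomial of order $n$} is a product $\Pi=\prod_iD_0^{j_i}f_i$ with $f_i$ basic and $\sum j_i\le n$.

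\begin{lem}\label{mono}
If $n\le m-1$, then $\int_0^t\norm\Pi_0^2\le C_K(t+\eps)$. If $n\le m-2$, then $\norm{\Pi(t)}_0\le C_K\eps^{-1/2}$.
\end{lem}
\begin{proof}
By \eqref{basic} and Lemma \ref{H1}, a basic function satisfies $\norm f_{L^\infty}+\sum_{j\le m-1}\norm{D_0^jf}_0\le C_K$. Use the variable $\tau=t/\eps$. By Lemma \ref{init} we can extend $f$ to $-1<\tau<0$, matching $m-2$ time derivatives, with norm at most $C_0$ in $H^{m-1}((-1,0)\times\Omega_\pm)\subset L^\infty$. For each $x$, apply on $(-1,t/\eps)$ the Gagliardo--Nirenberg inequality
\[
\norm{\p_\tau^jf}_{L_\tau^{2n/j}}\ls\norm f_{L^\infty}^{1-j/n}\norm f_{H^n_\tau}^{j/n},\qquad n=\textstyle\sum j_i .
\]
Its constant is uniform because the interval has length at least one. H\"older's inequality gives the first claim. The second follows from $\norm{\Pi(t)}_0^2\le C_0+2\eps^{-1}\int_0^t\norm\Pi_0\norm{D_0\Pi}_0$.
\end{proof}

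\begin{prop}\label{time}
For $0\le j\le m-1$, one has $\norm{\dt D_0^j(v,b,\eps\pi)}_0\le C_0$.
\end{prop}
\begin{proof}
Let $(V,B,Q)=\dt D_0^j(v,b,q)$. Then $P-\dt D_0^j\pi$ is $\eps$ times a sum of monomials of order $j-1$, and vanishes if $j=0$. Multiply the evolution equations for $v,b,\pi$ in \eqref{mhd} by $J$ and apply $\dt D_0^j$. Recall that $J\rho$ and $J\p_b$ do not depend on time, and note that
\[
[\dt D_0^j,a]f=\sum_{i=0}^j\tbinom{j+1}{i+1}D_0^i\dt a\,D_0^{j-i}f .
\]
We obtain \eqref{lin}--\eqref{linbc} with $\jump U=0$. Here $F_1$, $F_2$ and $\eps^{-1}(JF_3+\mathcal R)$ are sums of monomials of order $j$, where
\[
\mathcal R=\eps^j\big(\dt^{j+2}J-J\diva\dt^{j+2}\eta\big).
\]
Since $\norm Q_0\le C_K/\eps$, \eqref{enid} and Lemma \ref{mono} give
\begin{equation}\label{t1}
\norm{(V,B,\eps P)(t)}_0^2\le C_0+C_0\Big|\int_0^t\!\!\int_\Omega\dt\hat q\,\mathcal R\Big|,\qquad\hat q=D_0^jq .
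\end{equation}

The last integrand has size $1/\eps$, so we use the structure of the determinant. Let
\[
I(f_0,f_1,f_2,f_3)=\int_\Omega f_0\det(\nabla f_1,\nabla f_2,\nabla f_3).
\]
Then $\int_\Omega\dt\hat q\,\mathcal R$ is a combination of terms $\eps^jI(\dt\hat q,f_1,f_2,f_3)$, where $f_l=\dt^{i_l}\eta_l$, $i_1+i_2+i_3=j+2$, and at least two $i_l$ are positive. None of these functions jumps across $\Sigma$, and $f_l$ vanishes on the walls if $i_l>0$. By Stokes' theorem, exchanging the first argument of $I$ with a time derivative of $\eta$ changes the sign. Hence
\begin{align*}
I(\dt\hat q,f_1,f_2,f_3)={}&\frac d{dt}I(\hat q,f_1,f_2,f_3)+I(\dt f_1,\hat q,f_2,f_3)\\
&+I(\dt f_2,f_1,\hat q,f_3)+I(\dt f_3,f_1,f_2,\hat q).
\end{align*}
This identity involves at most $m$ derivatives of $q$ and $v$, so it holds by approximation.

For $i\ge1$ we have $\dt^{i+1}\eta=\eps^{1-i}D_0^{i-1}\dt v$ and $\nabla\dt^i\eta=\eps^{1-i}D_0^{i-1}\nabla v$. Also $\sum(i_l-1)_+\le j$. After multiplication by $\eps^j$, each of the last three terms is therefore an integral of $\nabla\hat q$ against monomials of order $j$. By Lemmas \ref{H1} and \ref{mono}, its time integral is at most $C_K(t+\eps)$.

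In the endpoint term $\eps^jI(\hat q,f_1,f_2,f_3)$, exchange $\hat q$ with the $f_l$ for which $i_l$ is largest. If $j\ge1$, we get $\eps$ times an integral of $\nabla\hat q$ against monomials of order $j-1$. This is $O(C_K\eps^{1/2})$. If $j=0$, Proposition \ref{normal} and the momentum equation bound it by
\[
C_0\norm v_{L^\infty}\norm{\nabla v}_0\norm{\nabla q}_0\le C_0(1+\norm{\dt v}_0),
\]
which is absorbed in \eqref{t1}.
\end{proof}

\begin{prop}\label{lip}
One has $\norm q_{\cH^{m-1}}+\norm{\nabla q}_{\cX^{m-2}}+\norm{\nabla_{t,x}(v,b)}_{\cH^{m-2}\cap L^\infty}\le C_0$.
\end{prop}
\begin{proof}
Apply $D_0^j$, $j\le m-2$, to $\nabla q=(\nabla\eta)^T(\p_bb-\rho\dt v)$. The commutator in the last term is $\eps$ times monomials of order $m-3$. So Propositions \ref{normal} and \ref{time} give $\norm{\nabla D_0^jq}_0\le C_0$. They also give $\norm{D_0^jq}_0\le C_0$ for $1\le j\le m-1$.

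Since $\int_\Omega J$ and $J/\theta$ do not depend on time, $\int_\Omega(J/\theta)(\vartheta(\pi)-\vartheta(\pi_0))=0$. Thus $\pi-\pi_0$ has zero mean for a weight lying between $1/C_0$ and $C_0$. Poincar\'e's inequality yields $\norm q_0\le C_0$.

By Proposition \ref{normal} and Lemma \ref{prod}(i), $\norm{\mathfrak f}_{\cH^{m-3}}+\langle\mathfrak h\rangle_{m-3}\le C_0$. Lemma \ref{ell} with $n=m-3$ now gives the bounds for $q$. In particular $\norm{G^\pm}_{L^\infty}\le C_0$.

Proposition \ref{normal} bounds $\bp(v,b)$ in $L^\infty$, and also $\p_3(v,b)$ for $d\ge3\ell$. Integrating \eqref{weq} along characteristics, first for the incident and then for the emitted components, we find
\[
\norm{\zeta w^\pm(t)}_{L^\infty}\le C_0+C_K\int_0^t\cD\le C_0
\]
by \eqref{Gest}. The bounds for $\dt(v,b)$ follow from the equations.
\end{proof}

\section{Highest order energy estimates}\label{sec:top}

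Fix $\alpha$ with $|\alpha|=m$ and let $\xi=D^\alpha\eta$. In $\cC$ define, for $u=v$ or $b$,
\[
\mathsf c(u)=\mu^{-1}b\,[D^\alpha,N_i,u_i],\qquad\mathsf e=s[D^\alpha,s^{-1},b].
\]
These corrections remove the commutators that contain too many derivatives of $\p_3(v,b)$ or $\dt b$. The good unknowns are
\begin{equation}\label{good}
\begin{gathered}
V=D^\alpha v-\xi\cdot\naba v+\zeta\mathsf c(v),\qquad B=D^\alpha b-\xi\cdot\naba b+\zeta\mathsf c(b)+\zeta\mathsf e,\\
Q=D^\alpha q-\xi\cdot\naba q,\qquad P=Q-b\cdot B .
\end{gathered}
\end{equation}
The next two lemmas do not need $T$ or $\eps$ to be small.

\begin{lem}\label{goodeq}
The unknowns \eqref{good} solve \eqref{lin} with $\norm{\omega^{\alpha_3}(U,F)}_0\le C_K\cD$, and $\diva B\in L^2$.
\end{lem}
\begin{proof}
Write $f\equiv f'$ if $\norm{\omega^{\alpha_3}(f-f')}_{L^2}\le C_K\cD$ on the region considered. Since $\eps\cD\le C_K$, the functions $\theta,k,\rho$ are bounded in $\cY^m$ by $C_K$. By \eqref{collar}, so is $\p_3\eta$ in $\cC$. Hence, in $\cC$,
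\begin{equation}\label{xi}
\norm{\omega^{\alpha_3}(\xi,\dt\xi,\p_3\xi)}_0+\norm{(\dt N,\p_3N)}_{\cY^{m-1}}\le C_K .
\end{equation}

\emph{Step 1: three general facts.} First, differentiating $\A^T\nabla\eta=I$ and using Lemma \ref{prod}(iii), we get $D^\alpha\A_{ij}\equiv-\p_i^\A\xi_l\,\A_{lj}$. So for $f=v,b,q$,
\begin{equation}\label{alin}
\p_i^\A D^\alpha f+D^\alpha\A_{ij}\,\p_jf\equiv\p_i^\A(D^\alpha f-\xi\cdot\naba f)+\xi\cdot\naba\p_i^\A f .
\end{equation}

Second, in $\cC$, if $\norm h_{\cY^{m-1}}\le C_K$ and $a$ is smooth, then
\begin{equation}\label{border}
[D^\alpha,v,h]\equiv0,\qquad[D^\alpha,b,h]\equiv0,\qquad[D^\alpha,a(\nabla\eta),h]\equiv0 .
\end{equation}
This follows from Lemma \ref{prod}(iv). Indeed, for $|\beta|=m-1$, we have $Z^\beta(v,b,\p_3\eta)\in L^2_{x_3}H^1$ and $Z^\beta\bp\eta\in L^\infty_{x_3}L^2$. The remainder $Z^\beta a(\nabla\eta)-a'(\nabla\eta)Z^\beta\nabla\eta$ lies in $L^2_{x_3}H^1$ by Lemma \ref{prod}(iii).

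Third,
\begin{equation}\label{corr}
\eps D_0(B-D^\alpha b)\equiv0,\qquad\eps D_0(P-D^\alpha\pi)\equiv0 .
\end{equation}
For the terms containing $\xi$ this follows from \eqref{agmon} and \eqref{Gest}. For $\mathsf c(b)$, $\mathsf e$ and $[D^\alpha,b_i,b_i]$ it follows from \eqref{epsD}, Lemma \ref{prod}(iii) and \eqref{border}.

\emph{Step 2: the first two equations for $d\le3\ell$.} Let $\p$ stand for $\dt$ or $\p_3$. We have
\[
D^\alpha(s^{-1}\p b)=s^{-1}\p D^\alpha b+\p(s^{-1}\mathsf e)+(D^\alpha s^{-1})\p b-[D^\alpha,\p s^{-1},b]\equiv s^{-1}\p(D^\alpha b+\mathsf e).
\]
Thus \eqref{Leq} gives $\cL(D^\alpha v,D^\alpha b+\mathsf e)\equiv D^\alpha G$.

The second derivatives of $v$ and $b$ are large, but $\cL(\p_jv,\p_jb)$ is $O(C_K\cD)$ in $L^\infty$ by \eqref{Leq} and \eqref{Gest}. With \eqref{xi} this gives $\cL(\xi\cdot\naba v,\xi\cdot\naba b)\equiv0$.

We claim that also $\cL(\mathsf c(v),\mathsf c(b))\equiv0$. The factor $\mu^{-1}b$ is Lipschitz, and the terms where $\p$ falls on $N$ are covered by \eqref{xi} and \eqref{border}. By \eqref{Leq}, what remains is $[D^\alpha,N,G]\equiv0$ and products
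\[
D^\beta N\,D^{\beta'}s^{-1}\,D^\nu\p b,\qquad\beta+\beta'+\nu=\alpha,\quad\beta,\beta'\ne0 .
\]
If $\nu=0$, use $\p b\in L^\infty$ and Lemma \ref{prod}(iii). Otherwise, after inserting the weights, \eqref{tr2} and \eqref{2d} place the product of the first two factors in $L^\infty_{x_3}H^{|\nu|-1/2}$. The third lies in $L^2_{x_3}H^{m-2-|\nu|}$. The two exponents add up to $m-5/2>1$, which proves the claim.

Therefore $\cL(V,B)\equiv D^\alpha G$. By Lemma \ref{prod}(iii), \eqref{alin} and \eqref{Gest}, $D^\alpha G_1\equiv-\rho^{-1}\naba Q$. Next, $-sG_2=\vartheta\,\eps D_0b-k\theta b\,\eps D_0\pi$. So \eqref{epsD}, Lemma \ref{prod}(iii) and \eqref{corr} give
\[
D^\alpha G_2\equiv-s^{-1}\big((\theta-1)\dt B-\kappa\theta b\,\dt P\big).
\]
By \eqref{collar} these are the first two equations of \eqref{lin}.

\emph{Step 3: the divergences for $d\le3\ell$.} For $u=v$ or $b$ write
\[
\diva u=\A_{i\iota}\p_\iota u_i+J^{-1}(N\cdot\p_3u).
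\]
Since $\diva v=-\eps kD_0\pi$ and $\diva b=0$, both $\bp u$ and $N\cdot\p_3u$ are bounded in $\cY^{m-1}$. Applying \eqref{border} to both products, we get
\[
D^\alpha\diva u\equiv\diva D^\alpha u+D^\alpha\A_{ij}\,\p_ju_i+J^{-1}[D^\alpha,N_i,\p_3u_i].
\]
By \eqref{border} and \eqref{collar},
\[
J^{-1}[D^\alpha,N_i,\p_3u_i]\equiv J^{-1}\p_3[D^\alpha,N_i,u_i]=\diva\mathsf c(u).
\]
Moreover $\xi\cdot\naba\diva u\equiv0$ by \eqref{Gest}. So \eqref{alin}, \eqref{epsD} and \eqref{corr} yield
\[
\diva V\equiv-D^\alpha(k\,\eps D_0\pi)\equiv-\kappa\dt P,\qquad\diva(B-\mathsf e)\equiv0 .
\]
For fixed $\eps$ we have $\mathsf e\in H^1$, so $\diva B\in L^2$.

\emph{Step 4: the region $d\ge3\ell$.} Here $\omega\ge\ell$. So $\nabla(\eta,v,b)$ is bounded in $\cX^{m-1}$ by $C_K$, and $\nabla q,\dt v,\dt b,\eps D_0\pi$ are bounded there by $C_K\cD$. Apply $D^\alpha$ to \eqref{mhd}. Lemma \ref{prod}(iii), \eqref{alin} and \eqref{corr} give the equations without the terms containing $\zeta$. These terms enter the equations only through $\dt$, $\p_3$ and $\diva$. All these derivatives are $\equiv0$ here, by Lemma \ref{prod}(iii), \eqref{border} and the formula for $\diva\mathsf c$.
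\end{proof}

\begin{lem}\label{goodbc}
If $\alpha_3=0$ and $\alpha_1+\alpha_2\ge1$, then $\jump U\in L^2((0,T)\times\Sigma)$ and \eqref{linbc} holds with
\[
f_1=(\xi\cdot N)\dt v,\qquad f_2=-\mu\jump{\mathsf e},\qquad|f_1|_0+|f_2|_{1/2}+|U_\pm|_{-1/2}\le C_K\cD .
\]
\end{lem}
\begin{proof}
On the walls $v=0$ and $\xi_3=0$, so $V=0$. On $\Sigma$ the functions $\xi$, $D^\alpha(v,b,q)$, $\naba v$, $\mathsf c(v)$ and $\mathsf c(b)$ do not jump. Hence $\jump V=0$. Since $\jump q=0$ and $\jump b=0$, we can write $\jump{\p_i^\A q}=N_iq'$ and $\jump{\p_i^\A b}=N_ib'$. The jump of the momentum equation is $\jump\rho\dt v+q'N-\mu b'=0$. Therefore
\[
\jump{QN-\mu B}=-(\xi\cdot N)(q'N-\mu b')-\mu\jump{\mathsf e}=\jump\rho f_1+f_2 .
\]

By \eqref{xi}, $|\xi|_0\le C_K$. For tangential $\beta,\nu$ of order at most $m-1$,
\[
|D^\beta N|_{m-1-|\beta|}+|D^\beta s_\pm^{-1}|_{m-1/2-|\beta|}\le C_K,\qquad|D^\nu(v,b,q)|_{m-1/2-|\nu|}\ls\cD .
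\]
By \eqref{2d}, $|\mathsf c(u)|_0+|\mathsf e_\pm|_{1/2}\le C_K\cD$. Finally $|D^\alpha(v,b,q)|_{-1/2}\ls\cD$, because $D^\alpha$ contains a horizontal derivative.
\end{proof}

\begin{prop}\label{top}
If $T$ and $\eps$ are small in terms of $K$, then $\norm{(v,b)}_{\cH^m}\le C_0$.
\end{prop}
\begin{proof}
By Propositions \ref{normal} and \ref{lip} and Lemma \ref{prod}(iii),
\[
\norm{\omega^{\alpha_3}(V-D^\alpha v,B-D^\alpha b)}_0\le C_0 .
\]
Also $\norm{U(0)}_0\le C_0$ by Lemma \ref{init}. If $\alpha_0=m$, then $\norm{D^\alpha(v,b)}_0\le\eps K$. For every other tangential $\alpha$, Proposition \ref{linest} and Lemmas \ref{goodeq} and \ref{goodbc} give
\[
\norm{(V,B)(t)}_0^2\le C_0+C_K\int_0^t\cD^2\le C_0 .
\]

Let $n=\alpha_3\ge1$, and integrate \eqref{enid} against $J\varphi^{2n}$. The derivatives of the weight contribute to the right side
\[
2n\int_\Omega J\varphi^{2n-1}\Big(\tfrac12\dt\varphi\,(\rho|V|^2+|B|^2+\kappa P^2)-(V\cdot B)\p_b\varphi+QV\cdot\naba\varphi\Big).
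\]
We have $\dt\varphi=-2|\p_3\varphi|$ and $|\p_b\varphi|=(\rho/\theta)^{1/2}|\p_3\varphi|$, and $\theta\ge1/4$ for small $\eps$. So the first two terms have a nonpositive sum. The third is at most $C_0\norm{\varphi^nV}_0\norm{\varphi^{n-1}Q}_0\le C_K\cD^2$, because $\p_3q$ and $\p_3\eta$ are bounded in $\cH^{m-1}$ by $C_K\cD$. Thus $\norm{\varphi^nD^\alpha(v,b)}_0\le C_0$.

It remains to bound $\eps^nD^\alpha(v,b)$ in $\cC$. By \eqref{Leq},
\[
\eps\p_3v=s^{-1}D_0b-\eps G_2,\qquad\eps\p_3b=sD_0v-\eps sG_1 .
\]
Apply $\eps^{n-1}D^{\alpha-e_3}$ and argue by induction on $n$. The commutators with $s^{\pm1}$ are bounded by $C_0$, and $G$ contributes at most $C_K\eps\cD\le C_K\eps^{1/2}$.
\end{proof}

\section{$\eps$-independent local well-posedness}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that a solution satisfying \eqref{boot1} on $[0,T]$ has
\begin{equation}\label{cont}
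\dt^j(p,v,b)\in C([0,T);H^{m-j}),\qquad0\le j\le m .
\end{equation}
For fixed $\eps$, \eqref{boot2} holds with some $K$. Section \ref{sec:lin} gives continuity in $L^2$ of the unknowns of Lemma \ref{goodbc}, of the pure time derivatives, and of all the unknowns \eqref{good} away from $\Gamma$. The differences $U-D^\alpha(v,b,\pi)$ have time derivatives in $L^2$. Near $\Gamma$ the equations express $\p_3(v,b,q)$ through tangential derivatives, which gives the remaining derivatives by induction. This proves \eqref{cont}, so $\cG$ is continuous.

Lemma \ref{init} and Propositions \ref{normal}, \ref{time}, \ref{lip} and \ref{top} provide a constant $C_0$, independent of $K$, such that $\cG(0)\le C_0$ and such that \eqref{boot1}--\eqref{boot2} imply $\cG\le C_0$ whenever $T\le T_0(K)$ and $\eps\le\eps_0(K)$. Fix $K=2C_0$. By \eqref{basic} we may decrease $T_0$ so that they also imply \eqref{boot1} with $\delta_0/2$.

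Let $\eps\le\eps_0$, and let $T^*$ be the supremum of the times $T\le T_0$ such that the solution exists and satisfies \eqref{boot1} on $[0,T]$. By continuity, $\cG\le C_0$ on $[0,T^*)$. By \eqref{xi} and the trace theorem, $|\eta|_m\le C_K$ there. With Proposition \ref{Dest}, the norm $\norm{(\eta,p,v,b,\rho)}_m$ is bounded on $[0,T^*)$ by a constant depending on $\eps$.

In the original labels, the state at any $t_1<T^*$ is admissible. Indeed $\jump{\p_3\eta}=0$ by Theorem \ref{WXthm}, the positivity conditions follow from \eqref{frozen} and \eqref{boot1}, and the compatibility conditions follow from \eqref{cont}. Theorem \ref{WXthm} continues the solution from $t_1$ for a time independent of $t_1$. So the solution extends beyond $T^*$, and $T^*=T_0$.

All terms of \eqref{mainest} are controlled by $\cG$, \eqref{basic} and the bound on $|\eta|_m$, except for $\eps^{m-1}\p_3^m(v,b)$ in $\cC$. For this term \eqref{trade} gives
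\[
\norm{(\eps\p_3)^{m-1}w^\pm}_0\le\norm{D_0^{m-1}w^\pm}_0+C_K\eps\cD\le C_K,
\]
by Lemma \ref{H1}. By Lemma \ref{labels}, \eqref{mainest} transfers to the original labels. For $\eps_0\le\eps\le1$ the theorem follows directly from Theorem \ref{WXthm}, after decreasing $T_0$. Uniqueness also follows from that theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
The convergence follows from \eqref{mainest}, the Arzel\`a--Ascoli theorem and $\rho=\rho_0+O(\eps^2)$. We have $\kappa\dt\pi=-\diva v=O(\eps)$. Every other term of \eqref{mhd} is the product of a uniformly convergent factor and a weakly-$*$ convergent one. The boundary conditions and the bounds pass to the limit.
\end{proof}

\section{Optimality}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that $(i)$ or $(ii)$ fails along a sequence $\eps\to0$. In both cases $\nabla(v,b)$ is bounded in $L^\infty$ on $[0,\tau_0\eps]$; in case $(ii)$ this is Theorem \ref{main}. Put $\tau=t/\eps$. By \eqref{frozen} and \eqref{Xform}, the functions $\nabla\eta-I$, $\rho-\bar\rho$, $k-1/\gamma$, $b-e_3$ and their $\tau$-derivatives are $O(\eps)$ in $L^\infty$.

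Let $L=a_\eps^{-1}(\p_bb-\frac12\naba|b|^2)$. Then $L\to0$ in $L^2(\Omega)$ and $L_\pm\to0$ in $L^2(\Sigma)$, uniformly in $\tau$. In case $(i)$ this holds because $a_\eps\to\infty$. In case $(ii)$, $b$ is bounded in $H^2$, so $b\to e_3$ in $H^{7/4}$.

The functions $u=v/(\eps a_\eps)$ and $\sigma=\pi/a_\eps$ satisfy
\begin{equation}\label{ac}
\rho\p_\tau u+\naba\sigma=L,\qquad k\p_\tau\sigma+\diva u=0 .
\end{equation}
By the energy identity they are bounded in $L^\infty(0,\tau_0;L^2)$. They converge weakly to the unique solution of
\[
\bar\rho\p_\tau\bar u+\nabla\bar\sigma=0,\quad\p_\tau\bar\sigma+\gamma\Div\bar u=0,\qquad\jump{\bar\sigma}=\jump{\bar u_3}=0\text{ on }\Sigma,\quad\bar u_3=0\text{ on }\Sigma_\pm,
\]
with data $(\bar\sigma,\bar u)=(\psi,0)$ or $(0,\nabla\psi)$. Write $-\Delta e=\lambda_ee$. Then $\bar\sigma=e(x_1,x_2)w(\tau,x_3)$, where $w$ is piecewise smooth and
\[
\bar\rho\,\p_\tau^2w=\gamma(\p_3^2w-\lambda_ew),\qquad\jump w=\jump{\bar\rho^{-1}\p_3w}=0,\qquad\p_3w(\tau,\pm1)=0 .
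\]

For $\eps>0$ the tangential velocity does not jump either. So \eqref{ac} gives
\[
\jump{\rho^{-1}}\p_\iota\sigma=\jump{\rho^{-1}L}\cdot\p_\iota\eta\to0\qquad\text{in }L^2(\Sigma).
\]
For $\chi\in C_c^\infty(0,\tau_0)$, \eqref{ac} and an integration by parts in $\tau$ show that $\int\chi\sigma\,d\tau$ is bounded in $H^1$. Its trace therefore passes to the limit. Since $\bar\rho_+\ne\bar\rho_-$ and $e$ is not constant, $w(\tau,0)=0$ for $0<\tau<\tau_0$.

For $x_3<0$ the function $w$ now has zero initial and boundary data, so it vanishes. Hence $w_+=\p_3w_+=0$ at $x_3=0$. Extend $w$ to negative $\tau$, evenly for the first family and oddly for the second. Viewing $x_3$ as the evolution variable, we find that $w=0$ in the triangle $x_3>0$, $|\tau|+(\bar\rho_+/\gamma)^{1/2}x_3<\tau_0$. By the choice of $\tau_0$, $w=\p_\tau w=0$ at $\tau=0$ for $0<x_3<1$. This means $\psi_1=0$ for the first family and $\psi_1''=\lambda_e\psi_1$ for the second. Both are impossible for a nonzero $\psi_1$ of compact support.
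\end{proof}

\appendix
\section{Anisotropic product estimates}

The one-dimensional Sobolev inequality, applied to each horizontal Fourier mode, gives
\begin{equation}\label{tr}
\norm f_{L^\infty_{x_3}H^{\sigma+1/2}}^2\ls\norm{\Lambda^{\sigma+1}f}_0\big(\norm{\Lambda^\sigma f}_0+\norm{\Lambda^\sigma\p_3f}_0\big).
\end{equation}
Since $\p_3Z^\alpha f=Z^\alpha\p_3f+\alpha_3\,\p_3\omega\,Z^{\alpha-e_3}\p_3f$, it follows that
\begin{equation}\label{tr2}
\norm{Z^\alpha f}_{L^\infty_{x_3}H^{n-|\alpha|-1/2}}\ls\norm f_{\cX^n},\qquad|\alpha|\le n-1 .
\end{equation}
We also recall the product rule on $\mathbb T^2$:
\begin{equation}\label{2d}
H^{\sigma_1}\cdot H^{\sigma_2}\subset H^\sigma\qquad\text{if }0\le\sigma\le\min(\sigma_1,\sigma_2)\text{ and }\sigma_1+\sigma_2>\sigma+1 .
\end{equation}

\begin{lem}\label{prod}
Let $m\ge4$. The following hold with constants independent of $\eps$ and $t$. The commutator bounds hold for each term of the Leibniz expansion.

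\textup{(i)} For $n\ge2$, $\cX^n\subset L^\infty$, and $\cX^n$ and $\cY^{n+1}$ are algebras stable under composition with smooth functions. The bounds in $\cY^{n+1}$ are linear in the $\cH^{n+1}$ norms. Elements of $\cX^n$ are multipliers on $\cH^j$ for $j<n$ and on $\cH^n\cap L^\infty$. Also $\langle fg\rangle_{n-1}\ls\norm f_{\cX^n}\langle g\rangle_{n-1}$.

\textup{(ii)} For $1\le|\beta|\le m-1$,
\[
\norm{[Z^\beta,f]g}_0\ls\norm f_{\cX^{m-1}}\big(\norm g_{\cH^{|\beta|-1}}+\norm g_{L^\infty}\big),
\]
and the last norm is needed only when $|\beta|=m-1$.

\textup{(iii)} For $1\le|\alpha|\le m$, $\norm{[Z^\alpha,f,g]}_0\ls\norm f_{\cX^{m-1}}\norm g_{\cX^{m-1}}$.

\textup{(iv)} For $|\alpha|=m$,
\[
\norm{[Z^\alpha,f,g]}_0\ls\Big(\norm f_{\cX^{m-1}}+\sum_{|\beta|=m-1}\norm{Z^\beta f}_{L^\infty_{x_3}L^2+L^2_{x_3}H^1}\Big)\norm g_{\cY^{m-1}}.
\]
\end{lem}
\begin{proof}
The operators $Z^\alpha$ obey the Leibniz formula. By \eqref{tr2} and \eqref{2d},
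\begin{equation}\label{rule}
\norm{Z^\beta f\,Z^\nu g}_0\ls\norm f_{\cX^n}\norm g_{\cH^j}\qquad\text{if }|\beta|\le n-1,\ |\nu|\le j,\ |\beta|+|\nu|\le n+j-2 .
\end{equation}

In (i), the embedding and the boundary estimate follow from \eqref{tr2} and \eqref{2d}. The multiplier statements follow from \eqref{rule}, apart from the term with $n$ derivatives on the multiplier, for which the $L^\infty$ norm is used. For the algebra properties, apply \eqref{rule} with $f$ the factor carrying fewer derivatives, and apply the multiplier statement to $\p_3(fg)$. For compositions use the chain rule. Place in $L^2_{x_3}$ the factor containing the unweighted $\p_3$, or else a factor of highest order, and estimate the others by \eqref{tr2} and \eqref{2d}.

Part (ii) is \eqref{rule} with $n=m-1$ and $j=|\beta|-1$, except for the term with $m-1$ derivatives on $f$. Part (iii) is \eqref{rule} with $n=j=m-1$, since the smaller order is at most $m/2\le m-2$. The same choice covers all terms in (iv) except those with $|\beta|=m-1$ and $|\nu|=1$. For these, $Z^\nu g\in L^2_{x_3}H^2\cap L^\infty_{x_3}H^{1/2}$, and \eqref{2d} applies to each of the two parts of $Z^\beta f$.
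\end{proof}

\end{document}
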